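\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\orb}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A reciprocity law for ideal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I$ be an ideal in the positive roots of a Weyl group. Sommers and Tymoczko conjectured, and Abe, Horiguchi, Masuda, Murai and Sato proved, that the Poincar\'e polynomial of $\I$ factors according to its exponents. We show that this factorization is one specialization of an identity in two variables, which involves the exponents at every face of the associated arrangement.

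We prove the identity for all finite reflection groups, including $H_3$ and $H_4$. We also prove it in the Kac--Moody types $T_{2,q,r}$ for every ideal whose complement consists of multiplicity-free roots. There the factorization extends MacMahon's formula for plane partitions in a $2\times q\times r$ box.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be the root system of a simple algebraic group and let $\I$ be an ideal of positive roots. Sommers and Tymoczko \cite{ST} attached to $\I$ a sequence of exponents and made two conjectures about them. The first says that the Poincar\'e polynomial of $\I$, which counts the chambers cut out by the roots outside $\I$, factors according to the exponents. They proved this in types $A_n$, $B_n$, $C_n$, $G_2$, $F_4$ and $E_6$. Further cases appear in \cite{R}, and the conjecture was settled for all Weyl groups in \cite{AHMMS} by means of Hessenberg varieties. The second says that the corresponding arrangement is free with these exponents. It was settled in \cite{ABCHT}.

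In this paper we strengthen the factorization to an identity in two variables. The identity is a sum over all faces of the arrangement, each weighted by the exponents of the roots vanishing on it. For one value of the new variable only the chambers survive, and we recover the theorem of \cite{AHMMS}.

We also prove the identity beyond Weyl groups. For finite reflection groups, crystallographic or not, we deduce both the identity and the freeness of the arrangement from the structure of a single module. This gives the two conjectures a common cause, as was hoped for in \cite[\S 12]{ST}. The argument uses only commutative algebra. It combines Solomon's treatment of the full root system \cite{S1,S2} with a reduction to rank two modeled on \cite{GZ}.

A different argument handles the root systems whose Dynkin diagram is a path with one extra leaf. Their Weyl groups are in general infinite. The arrangements that we consider there were shown to be free in \cite{CK,GMMR}. The paper ends with a conjecture for all simply-laced Kac--Moody root systems, which we have not proved.

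\section{Notation}

Let $V$ be a real vector space of dimension $n$ and let $A$ be its ring of polynomial functions. Let $R$ be a finite set of nonzero, pairwise non-proportional linear forms on $V$. The hyperplanes $H_\al=\ker\al$, for $\al\in R$, divide $V$ into relatively open cones, the \emph{faces} of $R$. The open faces are the \emph{chambers}. For a face $F$, put
$$S_F=\{\al\in R\mid \al<0\text{ on }F\},\qquad R_F=\{\al\in R\mid \al=0\text{ on }F\}.$$
We use the same notation when $F$ is a face of a larger arrangement.

We call $R$ \emph{free} if
$$D(R)=\{\theta\in A\otimes V\mid \al(\theta)\in\al A\text{ for all }\al\in R\}$$
is a free $A$-module. The degrees $m_1,\dots,m_n$ of a homogeneous basis are then the \emph{exponents} of $R$, zeros included. We use three facts from \cite[Chapter 4]{OT}. If $R$ is free, then so is each $R_F$; the exponents are the roots of the characteristic polynomial; and one of them equals $1$ unless $R$ is empty. For free $R$ we write
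$$\Psi(R)=\prod_{i=1}^n(1-ut^{m_i}).$$
We also write $[k]=1+t+\dots+t^{k-1}$.

Roots are regarded as linear forms on $V$, and need not span $V^*$. For positive roots, $\al\preceq\beta$ means that $\beta-\al$ is a nonnegative real combination of simple roots. An \emph{ideal} $\I\subseteq\Phi^+$ is an upper set for this order, and $\I^c=\Phi^+-\I$.

\section{Exponents of ideals}

We consider two kinds of ideals.

\smallskip
\noindent\textbf{Finite type.} Here $\Phi$ is a reduced root system of a finite reflection group $W$, and $\I$ is any ideal. Each irreducible component of $\Phi$ is taken either to be crystallographic or to have all roots of the same length. For $H_3$ and $H_4$ the order $\preceq$ is studied in \cite{ChK}.

\smallskip
\noindent\textbf{Type $T_{2,q,r}$.} Here $q,r\ge1$, and the Dynkin diagram is the tree formed by three paths with $2$, $q$ and $r$ vertices sharing an endpoint. It is of infinite type when $1/q+1/r\le 1/2$. We require $\I^c$ to consist of \emph{multiplicity-free} roots, that is, of sums of the simple roots in connected subdiagrams.

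\begin{prop}\label{free}
For an ideal of either kind, $\I^c$ is free.
\end{prop}

We denote its exponents by $m_1^\I,\dots,m_n^\I$. For Weyl groups the proposition is the main theorem of \cite{ABCHT}, which also shows that
\begin{equation}\label{dual}
\#\{i\mid m_i^\I\ge k\}=\#\{\al\in\I^c\mid \al\text{ has height }k\}\qquad(k\ge1).
\end{equation}
Thus the nonzero $m_i^\I$ are the ideal exponents of \cite{ST}. In type $T_{2,q,r}$, the proposition and Equation (\ref{dual}) follow from the multiple addition theorem of \cite{ABCHT}, by adding the roots in order of height. This is done in \cite[Theorem 4.1]{CK} for the set of all multiplicity-free roots, and is extended to ideals in \cite{GMMR}.

We prove the proposition for all finite types in Section \ref{finiteproof}. It yields a substitute for the height in the noncrystallographic case. List $\I^c$ as $\beta_1,\beta_2,\dots$ in an order extending $\preceq$, and give $\beta_j$ the height
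$$h_j=j-\#\{H_{\beta_i}\cap H_{\beta_j}\mid i<j\}.$$
Every initial segment is free, so by \cite[Theorem 4.46]{OT} adding $\beta_j$ raises one exponent from $h_j-1$ to $h_j$. Hence Equation (\ref{dual}) holds again.

\section{Poincar\'e polynomials and reciprocity}

Let $\mathcal W^\I$ be the collection of sets $S_C$, where $C$ is a chamber of $\I^c$. For a Weyl group these are the subsets of Weyl type, by \cite[Proposition 6.1]{ST}. The \emph{Poincar\'e polynomial} of $\I$ is $\sum_{S\in\mathcal W^\I}t^{|S|}$.

We say that a set of linear forms $R$ is \emph{reciprocal} if it is free and its exponents satisfy
\begin{equation}\label{rec}
\sum_F(-1)^{\codim F}\,t^{|S_F|}\,\Psi(R_F)=\prod_{i=1}^n(t^{m_i}-u),
\end{equation}
where $F$ runs over the faces of $R$. Our main result is the following.

\begin{thm}\label{main}
Let $\I$ be any ideal in the root system of a finite reflection group, or an ideal in type $T_{2,q,r}$ whose complement consists of multiplicity-free roots. Then $\I^c$ is reciprocal.
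\end{thm}

\begin{cor}\label{product}
For every such ideal,
$$\sum_{S\in\mathcal W^\I}t^{|S|}=\prod_{i=1}^n(1+t+\dots+t^{m_i^\I}).$$
\end{cor}

\begin{proof}
Put $u=t^{-1}$ in Equation (\ref{rec}). Unless $F$ is a chamber, $R_F$ has an exponent $1$ and the term for $F$ vanishes. Now divide by $(1-t^{-1})^n$.
\end{proof}

For Weyl groups, Corollary \ref{product} is \cite[Corollary 1.3]{AHMMS}, and Equation (\ref{rec}) gives further formulas even there. For instance, if $\I^c$ spans $V^*$, then differentiating at $u=1$ gives
$$\sum_{\dim F=1}t^{|S_F|}\prod_{m}[m]=\sum_{i=1}^n(1+t^{m_i^\I})\prod_{j\ne i}[m_j^\I],$$
where $m$ runs over the nonzero exponents of $R_F$.

Suppose that $\I^c$ is the set of all multiplicity-free roots in type $T_{2,q,r}$. The parabolic subgroup $S_2\times S_q\times S_r$ permutes the chambers freely. For the chambers in its fundamental domain, the sets $S_C$ are plane partitions in a $2\times q\times r$ box. After division by the Poincar\'e polynomial of this subgroup, the product in Corollary \ref{product} is MacMahon's generating function for these plane partitions.

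\section{Some results for general arrangements}

The Euler characteristic with compact supports $\chi_c$ is additive and equals $(-1)^{\dim F}$ on a face $F$. Consequently the sum in Equation (\ref{rec}) is unchanged if it is taken over the faces of any larger arrangement. It is also clear that a product of reciprocal arrangements is reciprocal.

The next lemma is a form of the Witt identity (see \cite{AM}). If $p\in V$ lies in a chamber, let $F\circ p$ be the chamber containing $x+\epsilon p$ for $x\in F$ and small $\epsilon>0$.

\begin{lem}\label{witt}
Let $g$ be a function on the chambers, and let $g(-p)$ be its value on the chamber containing $-p$. Then $\sum_F(-1)^{\dim F}g(F\circ p)=(-1)^ng(-p)$.
\end{lem}

\begin{proof}
Fix a chamber $C$ and let $K$ be the union of the faces with $F\circ p=C$. If $-p\notin C$, a line parallel to $p$ meets $K$ in the empty set or in an interval $[a,b)$, where $b\le\infty$. So $\chi_c(K)=0$. If $-p\in C$, every such line meets $K$ in an interval $(-\infty,b)$, so $\chi_c(K)=(-1)^n$.
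\end{proof}

The following lemma refines the argument of \cite[Theorem 4.4]{BEZ}.

\begin{lem}\label{extend}
Let $R_0$ be a free set of linear forms on $V_0$. Let $\ell_1,\dots,\ell_m\in V_0^*$ be distinct, with each difference $\ell_i-\ell_j$ proportional to an element of $R_0$ for $i\ne j$. On $V_0\times\R$, with last coordinate $y$, put $R=R_0\cup\{y+\ell_1,\dots,y+\ell_m\}$. Then $R$ is free, and its exponents are those of $R_0$ together with $m$. If $R_0$ is reciprocal, so is $R$.
\end{lem}

\begin{proof}
Add the new hyperplanes one at a time. The restriction to each is isomorphic to the arrangement of $R_0$, so the first claim follows from the Addition-Deletion Theorem \cite[Theorem 4.51]{OT}.

Fix a face $E$ of $R_0$. The relative order of the $\ell_i$ is constant on $E$. As $y$ decreases, the new forms change sign in groups, of sizes $c_1,\dots,c_k$ say. Put $a_i=c_1+\dots+c_i$. The faces over $E$ are $k$ graphs and $k+1$ bands. By the first claim, the $i$-th graph has the exponents of $(R_0)_E$ together with $c_i$. So the faces over $E$ contribute the term for $E$ multiplied by
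$$(1-u)\sum_{i=0}^kt^{a_i}-\sum_{i=1}^kt^{a_{i-1}}(1-ut^{c_i})=t^m-u.$$
Summing over $E$ gives the result.
\end{proof}

In particular, every real supersolvable arrangement is reciprocal for a suitable choice of signs of its forms.

\section{Some results for finite root systems}\label{modules}

In this section $\Phi$ is finite and $R=\I^c$. By a parabolic subsystem we mean the intersection $\Phi'$ of $\Phi$ with a linear subspace. Its simple roots are positive in $\Phi$, so $R\cap\Phi'$ is the complement of an ideal of $\Phi'$. We assume throughout the section that parabolic subsystems of rank two have at most five positive roots. This holds if $\Phi$ is irreducible of rank at least three.

For a finite-dimensional real $W$-module $U$, define
$$M_R(U)=\{f\in A\otimes U\mid (1-s_\al)f\in\al A\otimes U\text{ for all }\al\in R\},$$
where $W$ acts on the second factor only. Let $H_R(U)$ be its Hilbert series in $t$. Both are additive in $U$. The module $M_R(U)$ is the kernel of a map from a free module to a sum of modules $A/\al A$. Any such kernel has depth at least two at primes of height at least two, and is the intersection of its localizations at the primes of height one.

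Let $\orb$ be a $W$-orbit of faces of $\Phi^+$, and let $\R\orb$ be the permutation module. An element of $M_R(\R\orb\otimes U)$ is a family $(f_E)_{E\in\orb}$ in $A\otimes U$ with
$$f_E\equiv s_\al f_{s_\al E}\pmod\al\qquad\text{for all }\al\in R.$$
Order $\orb$ so that $s_\al E$ precedes $E$ whenever $\al\in S_E$. To do so, pick points $y_E\in E$ forming a $W$-orbit, and list them by decreasing inner product with a regular dominant vector. Put $Q_E=\prod_{\al\in S_E}\al$. If $f$ vanishes on all faces preceding $E$, then the congruences give
\begin{equation}\label{lead}
f_E\in Q_E\,M_{R_E}(U).
\end{equation}
It follows that, coefficient by coefficient,
\begin{equation}\label{ineq}
H_R(\R\orb\otimes U)\le\sum_{E\in\orb}t^{|S_E|}H_{R_E}(U).
\end{equation}
For any order as above, equality holds exactly when every element of every $Q_EM_{R_E}(U)$ occurs in (\ref{lead}).

We first treat the orbit of chambers with $U$ trivial. The claim is then that
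\begin{equation}\label{regular}
(1-t)^nH_R(\R W)=\sum_Ct^{|S_C|},
\end{equation}
where $C$ runs over the chambers of $\Phi^+$. For a Weyl group, $M_R(\R W)$ becomes the equivariant cohomology of a regular semisimple Hessenberg variety after a change of variables in each component \cite{T}, and Equation (\ref{regular}) follows from \cite{DPS}. Dihedral groups are studied in \cite{BHLMP}. We argue directly.

\begin{lem}\label{ranktwo}
Equation (\ref{regular}) holds if $\Phi$ has rank at most two.
\end{lem}

\begin{proof}
This is clear if $R$ is empty. If $R=\{\al\}$, each pair $C,s_\al C$ contributes $1+t$ to both sides. So let $k=|R|\ge2$ and $m=|\Phi^+|\le5$. We may assume $n=2$. A non-simple positive root has both coefficients at least $1$, so $R$ contains both simple roots.

The regular representation is the sum of the trivial module, the sign module and two-dimensional modules $U_1,\dots,U_{m-1}$. On $U_j$, the reflection in the line at angle $i\pi/m$ acts as the reflection in the line at angle $ij\pi/m$. The first two modules contribute $1+t^k$ to the left side. The dominant chamber and its opposite contribute the same to the right side.

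Each $M_R(U_j)$ has depth two and so is free. Localizing at primes of height one shows that the determinant of its inclusion in $A\otimes U_j$ is a scalar multiple of $\prod_{\al\in R}\al$. It has no nonzero element of degree zero, since $U_j^W=0$. Hence $U_j$ contributes $t^d+t^{k-d}$ for some $d$ with $1\le d\le k/2$. The same is true of each of the remaining $m-1$ pairs of opposite chambers. This finishes the proof if $k\le3$.

We are left with $(m,k)=(4,4)$, $(5,4)$ and $(5,5)$. In the second case the missing root is the highest root, which bisects the angle between the simple roots. In all three cases exactly two pairs of chambers have $d=1$, and the others have $d=2$. The modules $U_1$ and $U_{m-1}$ are isomorphic to $V$ and have $d=1$, because of the Euler vector field. If $m=4$, then $U_2$ is a sum of two characters, each equal to $-1$ on two reflections, so $d=2$.

Let $m=5$, so that $U_2\cong U_3$. An element of degree one in $M_R(U_2)$ is a linear map taking the line at angle $i\pi/5$ into the line at angle $2i\pi/5$, for at least four values of $i$. It cannot have rank one, since the target lines are distinct. It cannot be invertible, since the cyclic order of four such lines is neither preserved nor reversed. So again $d=2$.
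\end{proof}

\begin{prop}\label{flow}
Equation (\ref{regular}) holds in every rank, and $M_R(U)$ is free for every $U$.
\end{prop}

\begin{proof}
List the chambers as $C_1,C_2,\dots$ in an order as above. Let $M_j\subseteq M_R(\R W)$ consist of the families vanishing on $C_i$ for $i<j$. There is an exact sequence
$$0\to M_{j+1}\to M_j\to Q_{C_j}A\to N_j\to0.$$
We show by descending induction on $j$ that $N_j=0$, and hence that $M_j$ is free. Suppose that $M_{j+1}$ is free and that $\p$ is a minimal prime in the support of $N_j$. Then $N_j$ has depth zero at $\p$.

If $\p$ has height at least three, then at $\p$ the modules $M_{j+1}$ and $M_j$ have depth at least three and two, respectively. So $M_j/M_{j+1}$ has depth at least two and $N_j$ has depth at least one, a contradiction.

If $\p$ has height at most two, then $\Phi'=\Phi\cap\p$ is a parabolic subsystem of rank at most two. Let $W'$ be its reflection group. Each chamber of $\Phi'$ contains exactly one member of the orbit $W'C_j$. By Lemma \ref{ranktwo}, there is a family $f$ supported on this orbit which satisfies the congruences for $R\cap\Phi'$, vanishes before $C_j$, and has
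$$f_{C_j}=\prod_{\al\in S_{C_j}\cap\Phi'}\al.$$
Multiply $f$ by the product of the roots in $R-\Phi'$, which is a unit at $\p$. The result lies in $M_j$, and its image generates $Q_{C_j}A$ at $\p$. This is again a contradiction.

Thus $M_R(\R W)$ is free and Equation (\ref{regular}) holds. Every irreducible $U$ is a summand of $\R W$, and a graded summand of a graded free module is free.
\end{proof}

The next result is closely related to the restriction formula for the dot action conjectured in \cite{LPS}, and proved there for parabolic subgroups of type $A$.

\begin{prop}\label{mackey}
Equality holds in (\ref{ineq}) for all $\orb$ and $U$.
\end{prop}

\begin{proof}
The difference of the two sides is additive in $U$ and has nonnegative coefficients. So it suffices to show that it vanishes for $U=\R W$.

In that case $\R\orb\otimes U$ is a sum of $|\orb|$ copies of $\R W$. Let $W_E$ be the stabilizer of $E$, which is the reflection group of the roots vanishing on $E$. As a $W_E$-module, $U$ is a sum of $|\orb|$ copies of $\R W_E$. The chambers of $W_E$ correspond to the chambers $C$ of $W$ with $E\subseteq\overline C$. By Proposition \ref{flow} for $W$ and for each $W_E$, the desired equality reads
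$$\sum_Ct^{|S_C|}=\sum_{E\in\orb}t^{|S_E|}\sum_{\overline C\supseteq E}t^{|S_C\cap R_E|}.$$
This holds because each $C$ has exactly one face $E$ in $\orb$, and $S_C$ is the disjoint union of $S_E$ and $S_C\cap R_E$.
\end{proof}

\section{Proof of Theorem \ref{main} for finite root systems}\label{finiteproof}

We may assume that $\Phi$ is irreducible and spans $V^*$. Put $R=\I^c$. In rank at most two, Lemma \ref{extend} applies. Indeed, in rank two a nonempty $R$ contains a simple root, and its other elements have positive coefficient on the other simple root. So assume that the rank is at least three, and use Section \ref{modules}.

Since $(1-s_\al)\theta=\al(\theta)\al^\vee$, we have $M_R(V)=D(R)$. Proposition \ref{flow} shows that $R$ is free, which proves Proposition \ref{free}. Next we claim that
$$M_R(\textstyle\bigwedge^kV)=\bigwedge^k_AD(R).$$
It is enough to compare the two modules at primes of height one, and only the primes $\al A$ with $\al\in R$ matter. Take $v_1=\al^\vee$ and a basis $v_2,\dots,v_n$ of $H_\al$. At $\al A$, both modules are spanned by the wedge products not involving $v_1$, together with $\al$ times those involving $v_1$. This proves the claim. The claim applies equally to each $R_E$, and gives
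\begin{equation}\label{exterior}
(1-t)^n\sum_k(-u)^kH_{R_E}({\textstyle\bigwedge^k}V)=\Psi(R_E).
\end{equation}

By \cite{S2}, the sign representation equals $\sum_\orb(-1)^{\codim\orb}\,\R\orb$ in the representation ring of $W$. Its tensor product with $\bigwedge^kV$ is $\bigwedge^{n-k}V$. Proposition \ref{mackey} therefore gives
$$H_R({\textstyle\bigwedge^{n-k}}V)=\sum_E(-1)^{\codim E}\,t^{|S_E|}H_{R_E}({\textstyle\bigwedge^k}V),$$
where $E$ runs over all faces of $\Phi^+$. Multiply by $(1-t)^n(-u)^k$ and sum over $k$. By the claim, the left side becomes $\prod_i(t^{m_i}-u)$. By Equation (\ref{exterior}), the right side becomes the sum in Equation (\ref{rec}), taken over the faces of a larger arrangement. \qed

\section{Further results for type $T_{2,q,r}$}\label{algebra}

We use coordinates $z$ and $X=\{x_1,\dots,x_q,y_1,\dots,y_r\}$, so that $n=q+r+1$. The simple roots are $x_1-y_1$ at the common endpoint, and $z$, the $x_{i+1}-x_i$ and the $y_j-y_{j+1}$ along the three paths. The main case is the set $R(X)$ which consists of $z$ together with the \emph{blocks}
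\begin{align*}
B(x_i)&=\{x_i-x_{i'}\mid i'<i\}\cup\{x_i-y_j\mid j\le\lambda_i\},\\
B(y_j)&=\{y_{j'}-y_j\mid j'<j\}\cup\{x_i-y_j+z\mid j\le\mu_i\}.
\end{align*}
Here $\mu\subseteq\lambda$ are partitions with $q$ parts, each between $0$ and $r$. Put $d(v)=|B(v)|$, so that $d(x_i)=i-1+\lambda_i$ and $d(y_j)=j-1+\mu'_j$, where the prime denotes the dual partition.

For $Y\subseteq X$, let $R(Y)$ consist of the roots of $R(X)$ involving only $z$ and the variables in $Y$. It has the same form as $R(X)$, with parameters $q(Y),r(Y)\ge0$. So each definition or identity below for $X$ applies to all its subsets.

The roots in $B(x_i)$ have heights $1,\dots,d(x_i)$. Those in $B(y_j)$ have heights $1,\dots,d(y_j)+1$, with $j$ omitted. By Equation (\ref{dual}), $\Psi(R(X))$ is the product of $(1-u)^n$ and one factor $(1-ut^h)/(1-ut^{h-1})$ for each root of height $h$. Hence $\Psi(R(X))=(1-ut)\psi(X)$, where
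\begin{equation}\label{psi}
\psi(X)=\frac{1-u}{1-ut^r}\prod_{i}(1-ut^{d(x_i)})\prod_j(1-ut^{d(y_j)+1}).
\end{equation}

Every root other than $z$ has the form $v-v'$ or $v-v'+z$ with $v,v'\in X$. We say that it goes from $v$ to $v'$. For disjoint $Y,Z\subseteq X$, let $\langle Y,Z\rangle$ be the number of roots in $R(X)$ going from $Y$ to $Z$. The functions from subsets of $X$ to $\Z[t^{\pm1},u^{\pm1}]$ form an associative ring under
$$(f*g)(X')=\sum_{X'=Y\sqcup Z}t^{\langle Y,Z\rangle}f(Y)g(Z).$$
Its identity $\mathbf 1$ is supported on the empty set, and $f$ is invertible if $f(\emptyset)=1$. We grade the ring by $r(Y)-q(Y)$. For units $a,b$, the formula $f^{a,b}(Y)=a^{q(Y)}b^{r(Y)}f(Y)$ defines a ring automorphism. Define two elements by
$$\xi(X)=(-1)^q\,t^{\sum_id(x_i)},\qquad \eta(X)=(-1)^r\,t^{\sum_jd(y_j)}.$$

\begin{lem}\label{products}
We have
\begin{align}
(\xi^{a,1}*\eta^{1,b})(X)&=\prod_i(1-at^{d(x_i)})\prod_j(1-bt^{d(y_j)}),\label{xieta}\\
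(\eta*\xi^{1,b})(X)&=\prod_i(t^{\mu_i}-t^{q-i})\prod_j(bt^{\lambda'_j}-t^{r-j}).\label{etaxi}
\end{align}
Moreover, $\Delta=\eta*\xi$ is homogeneous of degree $0$, and $\eta*\xi^{1,t}$ lies in degrees $0$ and $1$.
\end{lem}

\begin{proof}
In the term of (\ref{xieta}) for $X=Y\sqcup Z$, the power of $t$ counts the roots in the blocks $B(x_i)$ with $x_i\in Y$ and $B(y_j)$ with $y_j\in Z$. In the term of (\ref{etaxi}), it counts the roots in $\bigcup_iB(x_i)$ going to $Z$, and the roots in $\bigcup_jB(y_j)$ going from $Y$. In both cases each variable contributes independently, and the formulas follow.

If integers $a_1\ge\dots\ge a_k\ge0$ satisfy $a_i\ne k-i$ for all $i$, then $a_i>k-i$ for all $i$, by descending induction. So the first product in (\ref{etaxi}) vanishes unless $r\ge q$. The second vanishes for $b=1$ unless $q\ge r$, and for $b=t$ unless $q+1\ge r$.
\end{proof}

\begin{prop}\label{ratio}
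$\psi=(\eta^{u,1})^{-1}*\eta^{1,u}=\xi^{u,1}*(\xi^{1,u})^{-1}$.
\end{prop}

\begin{proof}
The second equality says that $\Delta^{1,u}=\Delta^{u,1}$, which holds since $\Delta$ has degree $0$. Call the common value $\gamma$. Its values are polynomials in $u$ and $t$.

By Lemma \ref{products}, the element
$$\Omega=\eta*(\eta^{1,t})^{-1}=(\eta*\xi^{1,t})*(\Delta^{1,t})^{-1}$$
lies in degrees $0$ and $1$. Let $\Omega_0$ be its part of degree $0$. Then
$$\Omega^{1,u}-u\,\Omega^{u,1}=(1-u)\,\Omega_0^{u,1}.$$
Multiply on the left by $(\eta^{u,1})^{-1}=(\xi*\Delta^{-1})^{u,1}$ and on the right by $\eta^{1,ut}$. This gives
\begin{equation}\label{difference}
\gamma-u\gamma^{1,t}=(1-u)\ \xi^{u,1}*\varepsilon^{u,1}*\eta^{1,ut},
\end{equation}
where $\varepsilon=\Delta^{-1}*\Omega_0$ has degree $0$, does not depend on $u$, and satisfies $\varepsilon(\emptyset)=1$. The value of the left side on $X$ is $(1-ut^r)\gamma(X)$. In view of Equations (\ref{psi}) and (\ref{xieta}), it remains to show that $\varepsilon=\mathbf 1$.

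If not, replace $X$ by a minimal nonempty subset on which $\varepsilon$ is nonzero. Then $q=r\ge1$, and Equation (\ref{difference}) reads
$$(1-ut^r)\gamma(X)=(1-u)\Big(u^q\varepsilon(X)+\prod_i(1-ut^{d(x_i)})\prod_j(1-ut^{d(y_j)+1})\Big).$$
Put $u=t^{-r}$. If $\mu_1<r$, then $d(y_r)+1=r$. If $\mu_1=r$, then $\lambda_1=r$ and $d(x_1)=r$. In either case the product vanishes, so $\varepsilon(X)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main} for type $T_{2,q,r}$}

Put $R=\I^c$. If $z$ or $x_1-y_1$ is missing from $R$, we are in finite type. Otherwise suppose that $x_q-y_1\notin R$. The roots of $R$ involving $x_q$ then have the form $x_q-x_i$, and their differences lie in $\pm R$. So Lemma \ref{extend} allows us to lower $q$. Likewise we may lower $r$ if $x_1-y_r\notin R$. If all these roots belong to $R$, then $R$ has the form $R(X)$ of Section \ref{algebra}. We assume this from now on, and compute
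$$\Sigma=\sum_F(-1)^{\dim F}\,t^{|S_F|}\,\Psi(R_F)$$
according to the sign of $z$ on $F$.

\begin{lem}\label{zero}
The faces on which $z=0$ contribute $(1-ut)\,\psi^{-1}(X)$ to $\Sigma$, where the inverse is taken with respect to $*$.
\end{lem}

\begin{proof}
Subdivide the hyperplane $z=0$ according to the relative order of the variables in $X$. A cone of dimension $k$ in this subdivision corresponds to an ordered partition $(Y_1,\dots,Y_k)$ of $X$, listed by increasing value. The number of roots negative on it is $\sum_{a<b}\langle Y_a,Y_b\rangle$, and the set of roots vanishing on it is $\bigcup_aR(Y_a)$. On the slice $z=1$ this last arrangement is the product of the slices of the $R(Y_a)$. Comparing characteristic polynomials, its $\Psi$ equals $(1-ut)\prod_a\psi(Y_a)$. Finally, $\sum_k(-1)^k(\psi-\mathbf 1)^{*k}=\psi^{-1}$.
\end{proof}

Away from $z=0$ the blocks behave like the parts of a factored arrangement (compare \cite{JP}). Let $e_v(F)$ be the number of roots in $B(v)$ vanishing on $F$.

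\begin{lem}\label{local}
If $z\ne0$ on $F$, then $\Psi(R_F)=(1-u)\prod_{v\in X}(1-ut^{e_v(F)})$.
\end{lem}

\begin{proof}
Choose a point of $F$ and order $X$ by increasing value of $v/z$. Break ties by putting the $y_j$ before the $x_i$, and then by increasing index. Each root in $B(v)\cap R_F$ involves only $v$, an earlier variable, and possibly $z$. Since $\lambda$ and $\mu$ are partitions, the difference of two roots in $B(v)\cap R_F$ lies in $\pm R_F$. Start with the variable $z$ and no roots, and adjoin the variables in order, using Lemma \ref{extend}.
\end{proof}

Define
$$J_\pm(X)=\sum_E(-1)^{\dim E}\,t^{|S_E-\{z\}|}\prod_{v\in X}(1-ut^{e_v(E)}),$$
where $E$ runs over the nonempty intersections of faces with the slice $z=\pm1$. By Lemma \ref{local}, the faces with $z\ne0$ contribute $-(1-u)(J_+(X)+tJ_-(X))$ to $\Sigma$.

\begin{lem}\label{slices}
$J_+=J_-=\psi^{-1}$.
\end{lem}

\begin{proof}
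Replace each root $x_i-y_j+z$ by $x_i-2y_j$, keep the other roots in the blocks, and discard $z$. Call the resulting linear forms on $\R^X$ the modified roots. We work with the arrangement consisting of their hyperplanes and the coordinate hyperplanes. The substitution $v\mapsto2^v$ is a homeomorphism from the slice $z=-1$ to the positive orthant, which matches the sign of each root with that of its modification. The substitution $v\mapsto-2^{-v}$ does the same for the slice $z=1$ and the negative orthant.

Fix numbers
$$1<a(y_1)<\dots<a(y_r)<a(x_1)<\dots<a(x_q)<2,$$
and let $p$ run over the $2^{|X|}$ points with coordinates $p_v=\pm a(v)$. At $p$, all modified roots in $B(x_i)$ have the sign of $p_{x_i}$, and all those in $B(y_j)$ have the sign of $-p_{y_j}$. Give $p$ the weight $(-u)^k$, where
$$k=\#\{i\mid p_{x_i}<0\}+\#\{j\mid p_{y_j}>0\}.$$
For a chamber $C$ in the positive orthant, let $g(C)$ be $t$ raised to the number of modified roots negative on $C$. Let $g(C)=0$ for the other chambers. We add the identities of Lemma \ref{witt} for all $p$, with these weights.

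On the right only the point with all coordinates negative contributes, and it gives $\eta^{u,1}(X)$. On the left only faces $F$ in the closed positive orthant contribute. Let $Y$ be the set of variables vanishing on $F$ and let $Z=X-Y$. For $g(F\circ p)$ to be nonzero, $p$ must be positive on $Y$. The weights of the variables in $Y$ and the roots within $Y$ then give the factor $\eta^{1,u}(Y)$. The roots between $Y$ and $Z$ give $t^{\langle Y,Z\rangle}$. Summing over the signs of $p$ on $Z$ gives the term of $J_-(Z)$ which corresponds to $F$. Therefore
$$\eta^{1,u}*J_-=\eta^{u,1}.$$

Now use the negative orthant in the definition of $g$. On the right only the point with all coordinates positive contributes, and it gives $\xi^{1,u}(X)$. On the left $p$ must be negative on $Y$, which gives the factor $\xi^{u,1}(Y)$, and the roots between $Y$ and $Z$ give $t^{\langle Z,Y\rangle}$. Therefore
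$$J_+*\xi^{u,1}=\xi^{1,u}.$$
The lemma follows from Proposition \ref{ratio}.
\end{proof}

\noindent\textbf{End of the proof.} By Lemmas \ref{zero} and \ref{slices},
$$\Sigma=\big(1-ut-(1-u)(1+t)\big)\,\psi^{-1}(X)=(u-t)\,\psi^{-1}(X).$$
Number the exponents of $R$ so that $m_1=1$ and $\psi(X)=\prod_{i\ge2}(1-ut^{m_i})$. By Proposition \ref{ratio}, $\psi^{-1}=(\eta^{1,u})^{-1}*\eta^{u,1}$. This is obtained from $\psi$ by replacing $u$ with $u^{-1}$ and then applying $f\mapsto f^{u,u}$. Hence $\psi^{-1}(X)=\prod_{i\ge2}(u-t^{m_i})$, and so $(-1)^n\Sigma=\prod_{i=1}^n(t^{m_i}-u)$. \qed

\section{Speculation}

Freeness alone does not imply reciprocity. In type $A_3$, remove the middle simple root from $\Phi^+$. The remaining roots are free with exponents $1,2,2$, but their chambers give the polynomial $1+4t+4t^2+4t^3+4t^4+t^5$. An example of Terao reported in \cite{BEZ} shows that for some free arrangements no choice of base chamber gives a factorization.

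In infinite type it is also not enough to be the complement of an ideal. The roots of height at most two in affine type $A_2$ cut out $26$ chambers, whereas their heights predict $27$.

We conjecture that the two conditions together suffice: if $\I$ is an ideal in a simply-laced Kac--Moody root system, and $\I^c$ is a finite free set of real roots, then $\I^c$ is reciprocal. Neither of our arguments proves this. The first depends on the complete reducibility of $W$-modules, and the second on the special form of the multiplicity-free roots in type $T_{2,q,r}$.

\end{document}
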